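# Integral equivariant Witt complexes and a Hochschild–Kostant–Rosenberg theorem for twisted THH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohmann, Gerhardt, Krulewski, Petersen and Yang showed that the homotopy of $C_n$-twisted THH of a Tambara functor is a $p$-typical equivariant Witt complex, provided that $p$ is odd, $p\nmid n$, and the Tambara functor is $p$-local. We remove all three hypotheses and treat all finite subgroups of the circle at once. We construct an equivariant de Rham–Witt complex and prove that it governs twisted THH along smooth maps, also when the characteristic divides $n$. When $n$ is invertible, we compute twisted THH in the smooth case from the ordinary THH of fixed loci.

## 1. Introduction

Let $\mathbb T$ be the circle group and $C_m$ its subgroup of order $m$. We identify $\mathbb T/C_m$ with $\mathbb T$ by $z\mapsto z^m$. For a $C_n$-Tambara functor $R$, write $R(c)=R(C_n/C_c)$ and
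$$E_R^q(m)=\pi_q^{C_m}\,\mathrm{THH}_{C_n}(HR).$$
We call $m$ the *level* and $q$ the *degree*.

### Previous results

For $n=1$, these groups form a Witt complex. This is due to Hesselholt and Hesselholt–Madsen [He96, HM04]; the correct axioms at the prime 2 are in [Co, He15]. Polynomial extensions are treated $p$-typically in [HM04, Co], and smooth algebras over perfect fields in [He96].

For general $n$, Blumberg–Gerhardt–Hill–Lawson computed degree zero [BGHL, Theorem 5.1]. For any finite $G\supset C_nC_m$, the ring $\mathbb W_R(m):=E_R^0(m)$ is the value at $G/C_m$ of their algebraically defined Witt vectors, a quotient of $N_{C_n}^GR$.

In higher degrees, the best structural result I know is the following.

> **Theorem** [BGKPY, Theorem 1.1]. If $p$ is an odd prime, $p\nmid n$, and every $R(c)$ is a $\mathbb Z_{(p)}$-algebra, then the groups $E_R^*(m)$, for $m\mid p^sn$ and $s\ge0$, form an equivariant Witt complex.

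The restriction maps there lower $s$ by $\nu$, the order of $p$ modulo $n$. An equivariant de Rham–Witt complex is left to future work. Computations of the underlying $C_n$-spectrum in examples appear in [AGHKK, VN]. Mao [Mao] proves an HKR theorem for a different invariant, the THH of an ordinary algebra relative to a Tambara functor.

### New results

The rings $\mathbb W_R(m)$ have restrictions $F_k$, transfers $V_k$, and norms. For $c\mid n$ and $a\in R(c)$, let $[a]_j\in\mathbb W_R(cj)$ be the norm from $C_c$ to $C_{cj}$ of the image of $a$. For $j=p^s$ this is the multiplicative lift of [BGKPY].

**Definition 1.1.** An *$FVd$-algebra* consists of nonnegatively graded, graded-commutative rings $E(m)$ for $m\ge1$, graded ring maps $F_k:E(km)\to E(m)$, graded additive maps $V_k:E(m)\to E(km)$, derivations $d$ of degree one, and elements $\eta\in E^1(m)$, satisfying:

* **(W1)** $F_1=V_1=\mathrm{id}$, $F_kF_l=F_{kl}$, $V_kV_l=V_{kl}$, $F_kV_k=k$, and $V_k(F_k(x)y)=xV_k(y)$. If $k,l$ are coprime, then $F_kV_l=V_lF_k$.
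* **(W2)** $dd=\eta d$, $2\eta=0$, $d\eta=0$, and $F_k\eta=\eta$.
* **(W3)** $dF_k=kF_kd$, $V_kd=k\,dV_k$, and $F_kdV_k=d+(k-1)\eta$.

A *Witt complex over $R$* is an $FVd$-algebra with ring maps $\lambda:\mathbb W_R(m)\to E^0(m)$ that commute with $F$ and $V$ and satisfy:

* **(W4)** $F_kd\lambda[a]_{jk}=(\lambda[a]_j)^{k-1}d\lambda[a]_j$ for all $c\mid n$, $a\in R(c)$ and $j,k\geq1$.

These relations are modelled on [He15] and [BGKPY]. When $p\mid n$, the restriction maps must change the Tambara functor. For $k\ge1$, put $h=\gcd(n,k)$ and
$$R^{(k)}=\Phi^{C_h}R.$$
This is $R$ modulo transfers from subgroups not containing $C_h$. We regard it as a $C_{n/h}$-Tambara functor through the isomorphism $C_n/C_h\cong C_{n/h}$ given by $z\mapsto z^k$.

**Theorem A.** *Let $n\ge1$ and let $R$ be any $C_n$-Tambara functor.*

1. *$E_R$ is a Witt complex over $R$.*
2. *For all $k$ there are natural graded ring maps $r_k:E_R(km)\to E_{R^{(k)}}(m)$. They commute with $F,V,d$, kill transfers from levels not divisible by $k$, and satisfy $r_lr_k=r_{kl}$. In degree zero they are the restriction maps of Witt vectors induced by the norm diagonal.*
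3. *There is an initial Witt complex $\mathbb W\Omega_R$, the* equivariant de Rham–Witt complex. *Its degree-zero part is $\mathbb W_R$. It has restriction maps $r_k$, and the canonical map $\mathbb W\Omega_R\to E_R$ respects them.*

Under the hypotheses of [BGKPY], we have $\eta=0$ and $R^{(p^\nu)}=R$. Keeping only the levels dividing some $p^sn$ and setting $r=r_{p^\nu}$ recovers their theorem.

The next theorem says that along a smooth map, the axioms account for all new classes and all new relations.

For a finite $C_n$-set $S$, the *polynomial extension* of $R$ is $R[S]=\underline\pi_0(HR\wedge\mathbb N^S_+)$. A map $R\to R'$ is *strongly étale* if $R(n)\to R'(n)$ is étale and $R(c)\otimes_{R(n)}R'(n)\to R'(c)$ is an isomorphism for all $c\mid n$. A map $R\to R'$ is *smooth* if it is a retract, under $R$, of a finite composite of maps of these two kinds. For a commutative ring $B$ with $C_n$-action, $\underline B$ denotes its fixed point Tambara functor.

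**Theorem B.** *Let $n\geq 1$.*

1. *For every smooth map $R\to R'$, the square*
$$\begin{array}{ccc}\mathbb W\Omega_R&\longrightarrow&E_R\\ \downarrow&&\downarrow\\ \mathbb W\Omega_{R'}&\longrightarrow&E_{R'}\end{array}$$
*is a pushout of $FVd$-algebras. For a strongly étale map,*
$$E_{R'}(m)\cong \mathbb W_{R'}(m)\otimes_{\mathbb W_R(m)}E_R(m).\tag{1}$$
*For $R'=R[C_n/C_c]$, with $h_i=\gcd(m,ci)$,*
$$E^q_{R'}(m)\cong E_R^q(m)\oplus\bigoplus_{i\ge1}\bigl(E_R^q(h_i)\oplus E_R^{q-1}(h_i)\bigr).\tag{2}$$
2. *Let $A\to B$ be a $C_n$-equivariant smooth map of commutative rings. Then $\underline A\to\underline B$ is smooth in each of the following cases:*
   * *$n$ is invertible in $B$;*
   * *the actions are trivial;*
   * *$B=A\otimes_{A_0}B_0^{\otimes S}$, where $B_0$ is smooth over $A_0\subset A^{C_n}$, the tensor power is over $A_0$, and $S$ is a finite $C_n$-set.*

When $n$ is invertible, as it is in [BGKPY], we obtain an absolute answer. Let $B_c$ be $R(c)$ modulo transfers from proper subgroups of $C_c$. For a ring $B$ with $C_n$-action, let $\bar B=B/(b-gb:b\in B,\ g\in C_n)$ be the coordinate ring of the fixed locus.

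**Theorem C.** *Suppose that $n$ is invertible in $R(n)$ and that each $B_c$ is smooth over a subring fixed pointwise by $C_n$. Write $m=m_0m_1$, where $m_0$ is the largest divisor of $m$ prime to $n$. Then, as graded rings,*
$$E_R(m)\cong\prod_{j\mid m_1}\pi_*^{C_{m_0}}\,\mathrm{THH}\bigl(\bar B_{\gcd(j,n)}\bigr).$$

For example, let $B$ be smooth over a perfect field of characteristic $p\nmid n$, with an action fixing the field. For $R=\underline B$ we have $B_c=0$ when $c>1$. Combining Theorem C with Hesselholt's computation for $\bar B$ [He96, Theorem B] gives, for all $c\mid n$,
$$\pi_*^{C_{p^sc}}\,\mathrm{THH}_{C_n}(H\underline B)\cong W_{s+1}\Omega^*_{\bar B}[\mu],\qquad |\mu|=2.$$

Theorem B is a relative statement: it does not compute $E_R$ for the base. When $n$ is not invertible, I do not claim that it covers every action on a smooth ring. Some smoothness hypothesis is needed already in degree one (Example 7.2).

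## 2. Preliminaries

For a closed subgroup $G\subset\mathbb T$, a *commutative $G$-ring* is a commutative monoid in orthogonal $G$-spectra. Equivalences are tested on finite subgroups. Functors are derived unless called point-set. For finite $G$, a commutative $G$-ring has an underlying $E_\infty$-algebra in the $\infty$-category $\mathrm{Sp}^G$. We write $\inf$ for inflation and $\mathbf e(t)=\exp(2\pi\sqrt{-1}\,t)$. We use the following standard facts.

**(P1)** [HHR, Appendix B; ABGHLM, §§1, 8]. For finite $H\subset G$, restriction of commutative rings has a left adjoint $N_H^G$. For finite $G$ it is the Hill–Hopkins–Ravenel norm. This norm is defined on all $H$-spectra, is symmetric monoidal, and preserves geometric realizations and connectivity. Its point-set model is homotopically correct on cofibrant spectra and on cofibrant commutative rings. For $G=\mathbb T$ the left adjoint is $\mathrm{THH}_H$. On a cofibrant ring $Q$ it is modelled by $Q\otimes_H\mathbb T$, the twisted cyclic bar construction.

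**(P2)** [Ul]. The spectrum $HR$ is a commutative $C_n$-ring. For a connective commutative $C_n$-ring $Q$, homotopy classes of ring maps $Q\to HR$ correspond to Tambara maps $\underline\pi_0Q\to R$.

**(P3)** For $K=C_k\subset G$, geometric fixed points take commutative $G$-rings to commutative $G/K$-rings, and $Z^K\to\Phi^KZ$ is a ring map. As in [Sch], a homotopical lax symmetric monoidal model is
$$(\Phi^KZ)(W)=Z(W\otimes\rho)^K,\qquad \rho=\mathbb R\oplus\bigoplus_{0<j<k}\mathbb C(j).$$
The functors $\Phi^K$ preserve smash products and colimits, and their underlying spectra jointly detect equivalences. For finite $G$, the diagonal
$$N_{HK/K}^{G/K}\Phi^{H\cap K}Z\longrightarrow\Phi^KN_H^GZ$$
is a natural monoidal equivalence [ABGHLM, §2].

Let $G=C_{ne}$. Its generator $g=\mathbf e(1/ne)$ is central, so it acts as a monoidal automorphism of the identity functor of $\mathrm{Sp}^G$. For an $E_\infty$-algebra $Q$ in $\mathrm{Sp}^{C_n}$, form the coequalizer of $E_\infty$-algebras
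$$\mathcal H_G(Q)=\operatorname{coeq}\bigl(1,g:N_{C_n}^GQ\rightrightarrows N_{C_n}^GQ\bigr).$$

**Lemma 2.1.**

1. *For a commutative $C_n$-ring $Q$, we have $\mathrm{THH}_{C_n}(Q)|_G\simeq\mathcal H_G(Q)$. The coequalizing homotopy is rotation along the arc from $1$ to $g$.*
2. *$\mathcal H_G$ preserves pushouts.*
3. *For a commutative ring $A$, there is a natural equivalence $\mathcal H_G(\inf HA)\simeq\inf(\mathrm{THH}(A)|_{C_e})$. The second inflation is along $G\to G/C_n=C_e$.*

*Proof.* We have $N_{C_n}^{\mathbb T}=N_G^{\mathbb T}N_{C_n}^G$. The $G$-space $\mathbb T$ is obtained from $G$ by attaching one free 1-cell, from $1$ to $g$. Tensoring a cofibrant ring with this cell structure gives (1). The norm preserves relative smash products by (P1), which gives (2). On cofibrant orthogonal spectra, $N_{C_n}^G\inf=\inf N_1^{C_e}$, compatibly with smash products and with $g$. Now (3) follows from (1) for $n=1$. ∎

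**Lemma 2.2.** *Let $c\mid n$, let $S=C_n/C_c$, and let $M_c=\coprod_{i\ge0}SP^i(\mathbb T/C_c)$ be the free commutative topological monoid on $\mathbb T/C_c$. Then*
$$\mathrm{THH}_{C_n}(\mathbb S[\mathbb N^S])\simeq\mathbb S[M_c]$$
*as commutative $\mathbb T$-rings. The norm from $C_c$ to $C_{ci}$ of the generator indexed by the identity coset is the class of the point $\xi_i=C_{ci}/C_c\in SP^i(\mathbb T/C_c)$. For $i\geq1$, its orbit $\mathbb T/C_{ci}\to SP^i(\mathbb T/C_c)$ is an equivalence on the fixed points of every finite subgroup.*

*Proof.* The universal property gives a point-set isomorphism $\mathbb S[\mathbb N^S]\otimes_{C_n}\mathbb T=\mathbb S[M_c]$. On a finite $G\supset C_n$, this is the twisted cyclic bar construction on the point-set norm to $G$. Since $\mathbb S[\mathbb N^S]$ is a cofibrant spectrum, (P1) shows that cofibrant replacement as a commutative ring induces a levelwise equivalence of these proper simplicial spectra. This proves the first claim. The norm of a fixed point is the product of its translates, which proves the second.

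Put $e=|C_mC_c/C_c|$. Both spaces have empty $C_m$-fixed set unless $e\mid i$. In that case the fixed set of the target is $SP^{i/e}(\mathbb T/C_{ce})$. The multiplication map from a positive symmetric power of a circle to the circle is a homotopy equivalence [Mo]. Its composite with the orbit map is, up to translation, the homeomorphism $\mathbb T/C_{ci}\to\mathbb T/C_{ce}$, $z\mapsto z^{i/e}$. ∎

## 3. Proof of Theorem A

### Relations (W1)–(W3)

These relations are standard consequences of a genuine circle action; see [He96, §1] and [AN, Lemma 3.33]. We recall why. The arguments apply to any $\mathbb T$-spectrum $X$, and to external products.

Write $\pi_1^s(\mathbb T_+)=\mathbb Z\sigma\oplus(\mathbb Z/2)\eta$. Here $\eta$ is the Hopf class, while $\sigma$ has degree one and maps to zero under $\mathbb T\to *$. On $\pi_*X^{C_m}$, let $d$ be multiplication by $\sigma$ through the action of $\mathbb T/C_m=\mathbb T$. Then $d$ is a derivation and $dd=\eta d$ [He96, Lemma 1.4.2]. When $X$ is a ring, the class $\eta$ comes from the sphere with trivial action, which gives the rest of (W2).

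All Weyl actions on homotopy groups are trivial, because they extend to a connected group. So the double coset formula and Frobenius reciprocity give (W1).

Restriction and transfer between $X^{C_m}$ and $X^{C_{km}}$ are $\mathbb T/C_m$-equivariant. The map $\mathbb T/C_m\to\mathbb T/C_{km}$ sends $\sigma$ to $k\sigma$. Hence $dF_k=kF_kd$ and $V_kd=k\,dV_k$.

For the last relation, replace $X$ by $X^{C_m}$ to assume $m=1$. By the Yoneda lemma, $F_kdV_k=sd+t\eta$ for universal $s\in\mathbb Z$ and $t\in\mathbb Z/2$. Since $kF_kdV_k=F_kV_kd=kd$, we get $s=1$, and $t=0$ for odd $k$. For $k=2$ and $X=\mathbb S$, the class $dV_2(1)$ generates the reduced group $\pi_1^s(BC_2)\subset\pi_1^{C_2}\mathbb S$. The double covering transfer sends it to $\eta$, so $t=1$. The relation for $kl$ follows from those for $k$ and $l$, since $(k-1)+k(l-1)=kl-1$.

### Relation (W4)

We first prove, in $\pi_1^{C_j}\mathbb S[M_1]$, that
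$$F_kd\xi_{jk}=\xi_j^{k-1}d\xi_j.\tag{3}$$
The two sides are the images of $\sigma$ under two loops in
$$(SP^{jk}\mathbb T)^{C_j}=SP^k(\mathbb T/C_j).$$
In the first loop, $k$ equally spaced points each travel $1/k$ of the way around $\mathbb T/C_j$. In the second, $k-1$ points stay fixed and one travels once around. Both loops have degree one after applying the multiplication map to $\mathbb T/C_j$. That map is a homotopy equivalence, so the loops are freely homotopic. This proves (3).

Now let $a\in R(c)$. Choose a cofibrant and fibrant model $Q$ of $HR$, and put $X=Q\otimes_{C_n}\mathbb T$. In this paragraph fixed points are point-set. The fibrant commutative ring $Q^{C_c}$ models $H(R(c))$. Let $P$ be a cofibrant replacement of the nonequivariant commutative ring $\mathbb S[\mathbb N]$. By (P2) for the trivial group, there is a ring map $P\to Q^{C_c}$ sending the generator to $a$. The composite $P\to X^{C_c}$ extends to a map of commutative $\mathbb T$-rings $P\otimes\mathbb T\to X^{C_c}$. Using Lemma 2.2, we obtain
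$$\theta:\pi_*^{C_j}\mathbb S[M_1]\cong\pi_*^{C_j}(P\otimes\mathbb T)\longrightarrow\pi_*^{C_j}(X^{C_c})\longrightarrow\pi_*^{C_{cj}}X.$$
The last arrow regards a $C_{cj}/C_c$-equivariant representative as a $C_{cj}$-equivariant one. Thus $\theta$ commutes with products, $F$, $d$ and norms. In particular $\theta(\xi_j)=[a]_j$. Applying $\theta$ to (3) gives (W4) and proves A(1).

**Remark 3.1.** At the prime 2, (W4) is not a formal property of commutative ring spectra. For the sphere, $[-1]_2=V_2(1)-1$, so $F_2d[-1]_2=\eta\ne0$, whereas $d(-1)=0$. The proof above uses discreteness to construct $P\to Q^{C_c}$.

### Restriction maps

Put $K=C_k$, $L=C_nK$ and $h=\gcd(n,k)$. For a commutative $C_n$-ring $Q$, define the commutative $C_{n/h}$-ring
$$Q^{[k]}=\Phi^KN_{C_n}^LQ.$$
By (P3), its underlying $E_\infty$-algebra is $\Phi^{C_h}Q$. Suppose $h\mid c\mid n$. By naturality of the diagonal, this equivalence sends the class of $a:\mathbb S\to Q|_{C_c}$ to the class of its norm from $C_c$ to $C_cK$. Since norms are transitive, it gives an isomorphism of Tambara functors
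$$R^{(k)}\cong\underline\pi_0\bigl((HR)^{[k]}\bigr).\tag{4}$$

The next proposition is the multiplicative form, for arbitrary $k$, of the twisted cyclotomic structure in [ABGHLM, §8] and [BGKPY].

**Proposition 3.2.** *There is a natural equivalence of commutative $\mathbb T$-rings*
$$\Delta_k:\mathrm{THH}_{C_{n/h}}(Q^{[k]})\longrightarrow\Phi^{C_k}\mathrm{THH}_{C_n}(Q).$$

*Proof.* For $K\subset H\subset G$ with $H$ finite, let
$$\delta_H^G:N_{H/K}^{G/K}\Phi^K\longrightarrow\Phi^KN_H^G$$
be adjoint to $\Phi^K$ of the unit. These maps are transitive in towers of groups. Define $\Delta_k$ to be $\delta_L^{\mathbb T}$ evaluated at $N_{C_n}^LQ$.

Fix a finite $G\supset L$. The map $\delta_L^G$ is the diagonal equivalence of (P3). The map $\delta_G^{\mathbb T}$ is $\mathbb T/K$-equivariant and respects the units. It therefore respects the rotation homotopies of Lemma 2.1(1). On $G/K$ it is thus the comparison map for $\Phi^K$ and a coequalizer, which is an equivalence by (P3). By transitivity, $\Delta_k$ is a $G/K$-equivalence. Since $G$ was arbitrary, we are done. ∎

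By (4) and (P2), there is a ring map $(HR)^{[k]}\to HR^{(k)}$. For $X=\mathrm{THH}_{C_n}(HR)$, define $r_k$ by applying $\pi_*^{C_m}$ to
$$X^{C_k}\longrightarrow\Phi^{C_k}X\xleftarrow{\ \simeq\ }\mathrm{THH}_{C_{n/h}}\bigl((HR)^{[k]}\bigr)\longrightarrow\mathrm{THH}_{C_{n/h}}(HR^{(k)}).$$
These are maps of commutative $\mathbb T$-rings. So $r_k$ commutes with products, $F,V,d,\eta$ and degree-zero norms. The first map kills transfers from subgroups not containing $C_k$. In degree zero, $r_k$ is induced by the diagonal isomorphism for $N_{C_n}^GR$, as is the algebraic restriction in [BGHL, BGKPY].

The maps $\delta$ for finite groups give an equivalence $(Q^{[k]})^{[l]}\simeq Q^{[kl]}$. Under it, $\Phi^{C_l}(\Delta_k)\circ\Delta_l$ and $\Delta_{kl}$ have the same adjoint, so they agree. On $\underline\pi_0$ this equivalence sends an iterated norm to the total norm. It therefore corresponds under (4) to the evident identification $(R^{(k)})^{(l)}=R^{(kl)}$. Naturality of $\Delta_l$ and (P2) now give $r_lr_k=r_{kl}$. This proves A(2).

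### The initial Witt complex

The $FVd$-algebras, and the Witt complexes over $R$, are the models of many-sorted equational theories. Both categories therefore have all colimits. Explicitly, $\mathbb W\Omega_R$ is the $FVd$-algebra generated by symbols $\lambda(w)$, subject to the relations of Definition 1.1.

Replacing its degree-zero part by the image of $\lambda$ gives a sub-Witt complex. By initiality, $\lambda$ is surjective. The map to $E_R$ shows that $\lambda$ is injective.

Given a Witt complex $D$ over $R^{(k)}$, put $(k_*D)(m)=D(m/k)$ if $k\mid m$, and $(k_*D)(m)=0$ otherwise. Use $\lambda r_k$ as the structure map. Each relation in (W1)–(W3) either has an argument or value in a zero group, or is a relation in $D$. For the coprime relation, note that $k\mid lm$ and $k\mid l'm$ imply $k\mid m$ when $\gcd(l,l')=1$.

It remains to check (W4) at levels $cj$ divisible by $k$. Put $c'=\operatorname{lcm}(c,k)$. Since $C_{c'}\subset L$, the class $[a]_{c'/c}$ comes from $N_{C_n}^LHR$. Its image under $r_k$ is therefore $[a']_1$ for some $a'\in R^{(k)}(c'/k)$. As $r_k$ commutes with norms,
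$$r_k[a]_j=[a']_{cj/c'}.$$
So (W4) for $a$ follows from (W4) for $a'$, and $k_*D$ is a Witt complex over $R$.

Initiality now gives $r_k:\mathbb W\Omega_R\to k_*\mathbb W\Omega_{R^{(k)}}$. It also shows that the two composites to $k_*E_{R^{(k)}}$ agree. This completes the proof of Theorem A. ∎

## 4. Polynomial extensions

Fix $m,b\ge1$. Write $h=\gcd(m,b)$, $m=hm'$ and $b=hb'$, and choose integers $u,v$ with $ub'+vm'=1$. Given a degree-zero class $\xi$ of level $b$ and a class $y$ of level $h$, put
$$\alpha(y)=V_{m'}(F_{b'}\xi\cdot y),\qquad \beta(y)=V_{m'}(F_{b'}d\xi\cdot y),\qquad\gamma(y)=u\,d\alpha(y)+v\,\beta(y).$$
The Leibniz rule and (W3) give
$$m'\,d\alpha(y)=b'\beta(y)+\alpha(dy).\tag{5}$$

**Lemma 4.1.** *Let $X$ be a $\mathbb T$-spectrum, let $Z=\mathbb T/C_b$, and let $\xi\in\pi_0^{C_b}\Sigma^\infty Z_+$ be the class of the identity coset. Then*
$$(\alpha,\gamma):\pi_q^{C_h}X\oplus\pi_{q-1}^{C_h}X\longrightarrow\pi_q^{C_m}(Z_+\wedge X)$$
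*is an isomorphism.*

*Proof.* As a $C_m$-space, $Z$ has one 0-cell and one 1-cell, both of type $C_m/C_h$. Under the Wirthmüller isomorphism, the cellular boundary is the difference of two Weyl translations on $\pi_*^{C_h}X$. It is therefore zero, and we get a natural exact sequence
$$0\to\pi_q^{C_h}X\xrightarrow{\alpha}\pi_q^{C_m}(Z_+\wedge X)\xrightarrow{\kappa}\pi_{q-1}^{C_h}X\to0.$$

The class $F_{b'}d\xi$ is the class $\sigma$ of the $C_h$-fixed circle $Z$. It traverses each of the $m'$ edges once. So $\kappa\beta(y)$ is a sum of $m'$ Weyl translates of $y$; that is, $\kappa\beta=m'$. By (5), $m'\kappa d\alpha=m'b'$.

Now $\kappa d\alpha$ is a natural endomorphism of the functor $\pi_{q-1}^{C_h}$ on $\mathbb T$-spectra. By the Yoneda lemma, the group of such endomorphisms is $\pi_0^{C_h}\Sigma^\infty(\mathbb T/C_h)_+$. This is the Burnside ring of $C_h$, which is torsion-free. Hence $\kappa d\alpha=b'$, and $\kappa\gamma=ub'+vm'=1$. ∎

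Let $R'=R[S]$ with $S=C_n/C_c$. The spectrum $HR\wedge\mathbb N^S_+$ is Eilenberg–Mac Lane, so it models $HR'$. Let $x\in R'(c)$ be the variable of the identity coset, and put $x_i=[x]_i$. Twisted THH preserves coproducts of commutative rings. With $X=\mathrm{THH}_{C_n}(HR)$, Lemma 2.2 therefore gives an equivalence of $X$-modules
$$\mathrm{THH}_{C_n}(HR')\simeq X\vee\bigvee_{i\ge1}(\mathbb T/C_{ci})_+\wedge X.$$
Lemma 4.1 now proves (2). The $i$-th summand is embedded by $(\alpha,\gamma)$, formed with $b=ci$ and $\xi=x_i$.

For any $f:R\to R'$, let $f^*E_R$ denote the pushout in Theorem B. It is the initial Witt complex over $R'$ that receives a map from $E_R$ of Witt complexes over $R$. In particular, no proper sub-Witt complex over $R'$ contains the image of $E_R$.

**Proposition 4.2.** *For $f:R\to R[C_n/C_c]$, the map $f^*E_R\to E_{R'}$ is an isomorphism.*

*Proof.* The strategy of reducing to normal forms follows [HM04]. Write $E=E_R$ and $D=f^*E$, and suppress $\lambda$ and the map $E\to D$. The formulas for $\alpha$ and $\gamma$ make sense in $D$. So the isomorphism from the right side of (2) to $E_{R'}$ factors through $D$. It suffices to show that the right side of (2) surjects onto $D$.

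*Step 1: closure under the operators.* Fix $i\geq 1$ and put $b=ci$. For $h\mid b$, define
$$L_i(h)=F_{b/h}x_i\cdot E(h)+F_{b/h}dx_i\cdot E(h)\subset D(h).$$
By (W1)–(W3), these groups are stable under multiplication by $E$, under $d$, and under $F$ and $V$ between divisors of $b$. For arbitrary $m$, with $h,m'$ as above, extend the definition by
$$L_i(m)=V_{m'}L_i(h)+dV_{m'}L_i(h).$$
The groups $L_i$ are stable under all $V_k$, because $V_kd=k\,dV_k$. They are stable under multiplication by $y\in E$, because
$$y\,Vz=V(Fy\cdot z),\qquad y\,dVz=\pm d(y\,Vz)\pm dy\cdot Vz.$$
They are then stable under $d$, because $dd=\eta d$.

Let $p$ be a prime dividing $m$, and let $z\in L_i(h)$. If $p\mid m'$, then
$$F_pV_{m'}z=pV_{m'/p}z,\qquad F_pdV_{m'}z=(d+(p-1)\eta)V_{m'/p}z.$$
If $p\nmid m'$, then $p\mid h$ and $F_pV_{m'}z=V_{m'}F_pz$. In this case also
$$p\,F_pdV_{m'}z=dV_{m'}F_pz,\qquad m'F_pdV_{m'}z=V_{m'}F_pdz.$$
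Both right sides lie in $L_i$, and $p,m'$ are coprime, so $F_pdV_{m'}z\in L_i$. Thus $L_i$ is stable under every $F_k$.

*Step 2: normal forms.* The group $L_i(m)$ is spanned by the images of $\alpha,\beta,d\alpha,d\beta$. From (5) we get
$$\beta(y)=m'\gamma(y)-u\,\alpha(dy),\qquad d\alpha(y)=b'\gamma(y)+v\,\alpha(dy).$$
Using (W2) and (W3), and differentiating (5), we also get
$$m'd\beta(y)=\beta(b'\eta y-dy),\qquad b'd\beta(y)=d\alpha(m'\eta y-dy).$$
Since $m'$ and $b'$ are coprime, $L_i(m)$ is spanned by the images of $\alpha$ and $\gamma$.

*Step 3: products.* We show $L_i(m)L_j(m)\subset L_{i+j}(m)$ by induction on $m$. Put $e=\gcd(i,j)$ and $w=x_e$. The double coset formula for norms and (W4) give
$$F_kx_{ek}=w^k,\qquad F_kdx_{ek}=w^{k-1}dw.$$
Moreover $d(w\,dw)=dF_2dx_{2e}=2F_2(\eta\,dx_{2e})=0$, so $dw\cdot dw=\eta\,w\,dw$. Restricting all classes to level $ce$, we obtain
$$Fx_i\cdot Fx_j=Fx_{i+j},\qquad Fx_i\cdot Fdx_j=Fdx_{i+j},\qquad Fdx_i\cdot Fdx_j=\eta\,Fdx_{i+j}.$$
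This proves the claim when $m\mid ce$.

Otherwise we may assume by symmetry that $m\nmid ci$, so $h=\gcd(m,ci)<m$. For $z\in L_i(h)$ and $z'\in L_j(m)$,
$$Vz\cdot z'=V(z\cdot Fz'),\qquad dVz\cdot z'=d(Vz\cdot z')\pm Vz\cdot dz'.$$
Both lie in $L_{i+j}(m)$, by induction and Step 1.

*Step 4: conclusion.* By Steps 1 and 3, $\operatorname{im}(E)+\sum_iL_i$ is a sub-$FVd$-algebra of $D$. In degree zero, (2) says that $\mathbb W_{R'}$ is spanned by $\mathbb W_R$ and the classes $\alpha(y)$ with $y\in\mathbb W_R$. So this subalgebra contains $\lambda(\mathbb W_{R'})$, and it is therefore all of $D$. Step 2 gives the required surjectivity. ∎

## 5. Étale extensions and the proof of Theorem B(1)

Let $W_{\langle e\rangle}$ denote the big Witt vectors indexed by the divisors of $e$. We use the following facts about an étale map of rings $A\to B$.

* The map $W_{\langle e\rangle}(A)\to W_{\langle e\rangle}(B)$ is étale. Its base change along any ghost component $W_{\langle e\rangle}(A)\to A$ is $A\to B$ [vdK, Theorem 2.4; Bo].
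* We have $\pi_0^{C_e}\mathrm{THH}(A)=W_{\langle e\rangle}(A)$. For $i\mid e$, the maps to $\pi_0\Phi^{C_i}\mathrm{THH}(A)=A$ are the ghost components [HM97, §3].
* We have $\mathrm{THH}_*(A)\otimes_AB\cong\mathrm{THH}_*(B)$ [GH, Proposition 3.2.1].
* For an $E_\infty$-ring $P$, every étale $\pi_0P$-algebra lifts uniquely to an étale $P$-algebra. Maps from this lift to any $P$-algebra correspond to $\pi_0P$-algebra maps on $\pi_0$ [HA, §7.5].

**Proposition 5.1.** *If $f:R\to R'$ is strongly étale, then (1) holds and $f^*E_R\to E_{R'}$ is an isomorphism.*

*Proof.* Let $P\to P'$ be a map of nonequivariant $E_\infty$-rings, and let $Z$ be an equivariant module over $\inf P$. Fixed points preserve colimits, so
$$(Z\otimes_{\inf P}\inf P')^H\simeq Z^H\otimes_PP'.\tag{6}$$
The same holds for geometric fixed points.

Put $A=R(n)$ and $B=R'(n)$, and fix $e$. Take $P=\mathrm{THH}(A)^{C_e}$, and let $P'$ be the étale $P$-algebra with $\pi_0P'=W_{\langle e\rangle}(B)$. The canonical map $P'\to\mathrm{THH}(B)^{C_e}$ induces
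$$\mathrm{THH}(A)|_{C_e}\otimes_{\inf P}\inf P'\longrightarrow\mathrm{THH}(B)|_{C_e}.\tag{7}$$
By the facts above, on the homotopy of each $\Phi^{C_i}$ this is the isomorphism $\mathrm{THH}_*(A)\otimes_AB\to\mathrm{THH}_*(B)$. Hence (7) is an equivalence.

Since $(HR)^{C_n}=HA$, there is a counit map $\inf HA\to HR$, and likewise for $R'$. By (6) and the definition of strongly étale,
$$HR'\simeq HR\otimes_{\inf HA}\inf HB$$
as $E_\infty$-algebras in $\mathrm{Sp}^{C_n}$. Apply $\mathcal H_G$ with $G=C_{ne}$. Lemma 2.1 and (7) give
$$\mathrm{THH}_{C_n}(HR')|_G\simeq\mathrm{THH}_{C_n}(HR)|_G\otimes_{\inf P}\inf P'.$$
By (6) and flatness, for all $m\mid ne$,
$$E_{R'}(m)\cong E_R(m)\otimes_{W_{\langle e\rangle}(A)}W_{\langle e\rangle}(B),$$
compatibly with $F$. Since $e$ is arbitrary, this proves (1). It also shows that $\mathbb W_R(m)\to\mathbb W_{R'}(m)$ is étale and that
$$\mathbb W_{R'}(m)=F_k\bigl(\mathbb W_{R'}(km)\bigr)\cdot\mathbb W_R(m).\tag{8}$$

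Let $D=f^*E_R$, and let $D'(m)\subset D(m)$ be the image of $\mathbb W_{R'}(m)\otimes_{\mathbb W_R(m)}E_R(m)$. These subrings are stable under $F$. They are stable under $V$ by (8) and Frobenius reciprocity. The map
$$d\lambda:\mathbb W_{R'}(m)\longrightarrow D^1(m)/D'^{\,1}(m)$$
is a $\mathbb W_R(m)$-linear derivation of an étale algebra, so it is zero. Hence $D'$ is stable under $d$, and $D'=D$. The isomorphism (1) thus factors through a surjection onto $D$, so $D\cong E_{R'}$. ∎

*Proof of Theorem B(1).* Consider the class of maps $f$ for which $f^*E_R\to E_{R'}$ is an isomorphism. It is closed under composition, by pasting pushouts. It is closed under retracts under $R$, by naturality. It contains the strongly étale maps by Proposition 5.1. It contains the polynomial extensions by Proposition 4.2, since $R[S\sqcup S']=R[S][S']$. ∎

## 6. Proof of Theorem B(2)

We use an equivariant version of the algebraic tubular neighbourhood construction; compare [El]. We also use the following form of Luna's fundamental lemma, valid without any condition on the order of the group [St].

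> Let a finite group $G$ act on rings $P$ and $C$, and let $P\to C$ be equivariant and étale. Suppose that for each $g\in G$ the fixed subscheme of $g$ in $\operatorname{Spec}C$ is the preimage of its fixed subscheme in $\operatorname{Spec}P$. Then $P^G\to C^G$ is étale and $C=P\otimes_{P^G}C^G$.

In this situation, flatness gives $C^H=P^H\otimes_{P^G}C^G$ for every subgroup $H$. So $\underline P\to\underline C$ is strongly étale.

**Proposition 6.1.** *Let $A\to B$ be equivariant and smooth. Suppose there are a finite $C_n$-set $S$ and an equivariant surjection of $A$-algebras $P=A[x_s:s\in S]\to B$ such that $\bigoplus_sB\,dx_s\to\Omega^1_{B/A}$ has an equivariant $B$-linear section. Then $\underline A\to\underline B$ is smooth.*

*Proof.* Let $J$ be the kernel of $P\to B$. The conormal sequence is short exact, and $J/J^2$ is finitely generated projective. The section determines an equivariant retraction $\pi:\bigoplus_sB\,dx_s\to J/J^2$. Put $C=\operatorname{Sym}_B(J/J^2)$, and define an equivariant map
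$$P\to C,\qquad x_s\mapsto \bar x_s+\pi(dx_s),$$
where $\bar x_s$ is the image of $x_s$ in $B$.

Along the zero section $Z=\operatorname{Spec}B$, the differential of this map is the isomorphism $\bigoplus_sB\,dx_s\to\Omega^1_{B/A}\oplus J/J^2$. Both $P$ and $C$ are smooth over $A$, so the map is étale along $Z$.

Any closed subset disjoint from $Z$ can be removed by inverting an invariant function equal to $1$ on $Z$. To find one, choose a function that is $1$ on $Z$ and vanishes on the subset, and multiply its translates. After such a localization of $C$, we may assume that $U=\operatorname{Spec}C\to Y=\operatorname{Spec}P$ is étale.

For $g\in C_n$, the subscheme $U^g$ is open and closed in $U\times_YY^g$, because $U\to Y$ is étale and separated. Its complement is closed in $U$. This complement misses $Z$, because $Z\to Y$ is an equivariant closed immersion. Localizing again, we may assume $U^g=U\times_YY^g$ for all $g$. Then $\underline P\to\underline C$ is strongly étale.

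Decomposing the monomials into orbits shows that restriction identifies $\underline A[S](c)$ with $P^{C_c}$. Hence $\underline A[S]=\underline P$. Finally, the structure map and the zero section give equivariant $A$-algebra maps $B\to C\to B$ whose composite is the identity. So $\underline B$ is a retract of $\underline C$ under $\underline A$. ∎

If $n$ is invertible, choose a finite stable generating set and average any section. If the actions are trivial, any presentation works. In the third case, choose a presentation and a section for $B_0$, and use one copy for each element of $S$. This proves Theorem B(2). ∎

## 7. Proof of Theorem C

The analogue of the next lemma for Hochschild homology is the familiar localization to the fixed locus; compare [Ba].

**Lemma 7.1.** *Let $Q$ be a connective commutative $C_n$-ring whose underlying ring spectrum is $HB$. Suppose $B$ is smooth over a subring $A\subset B^{C_n}$ containing $1/n$. Then for $e$ prime to $n$,*
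$$\pi_*^{C_e}\mathrm{THH}_{C_n}(Q)\cong\pi_*^{C_e}\mathrm{THH}(\bar B).$$

*Proof.* Apply $\mathcal H_{C_{ne}}$ to the maps
$$Q\longrightarrow H\underline{\bar B}\longleftarrow\inf H\bar B.$$
The first is a map of commutative $C_n$-rings, by (P2). Since $C_e\to C_{ne}/C_n$ is an isomorphism, Lemma 2.1 reduces us to showing that both maps become $C_e$-equivalences.

The second map is an underlying equivalence. The spectrum $(N_{C_n}^{C_{ne}}Z)|_{C_e}=N_1^{C_e}Z$ depends only on the underlying spectrum of $Z$. This settles the second map.

For the first, test on $\Phi^{C_i}$ for $i\mid e$. By Proposition 3.2 and Lemma 2.1, we must show that
$$\operatorname{coeq}(1,\tau:HB\rightrightarrows HB)\longrightarrow\operatorname{coeq}(1,1:H\bar B\rightrightarrows H\bar B)$$
is an equivalence, where $\tau$ is a generator of $C_n$. This is a map of connective $\mathrm{THH}(A)$-algebras. Base change along $\mathrm{THH}(A)\to HA$ preserves the lowest nonzero homotopy group of its cofibre, so we may make that base change.

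We obtain the map $T\to\bar T$ between the corresponding coequalizers of animated $A$-algebras. Both have $\pi_0=\bar B$. A map of animated rings is an equivalence if it is an isomorphism on $\pi_0$ and its cotangent complex vanishes [SAG, §25.3.6]. Vanishing can be tested after tensoring with $\pi_0$. Since cotangent complexes commute with colimits,
$$L_{\bar T/T}\otimes_{\bar T}\bar B\simeq\operatorname{cofib}\bigl(1-\tau:L_{\bar B/B}\to L_{\bar B/B}\bigr).$$

The fixed locus of a group of invertible order on a smooth scheme is smooth [Ed, Proposition 3.4]. So $L_{\bar B/B}=(I/I^2)[1]$, where $I=\ker(B\to\bar B)$, and $I/I^2$ is finitely generated. The ideal $I$ is generated by $(1-\tau)B$. Since $n$ is invertible,
$$(1-\tau)B=(1-\tau)^2B\subset(1-\tau)I.$$
Thus the $\bar B$-linear endomorphism $1-\tau$ of $I/I^2$ is surjective, and hence bijective. The cotangent complex vanishes, as required. ∎

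*Proof of Theorem C.* Let $G$ be a finite abelian group and $Z$ a $G$-spectrum on which $|G|$ is invertible. The idempotents of the Burnside ring give an isomorphism [Ar]
$$\pi_*^GZ\cong\prod_{H\subset G}(\pi_*\Phi^HZ)^{G/H},\tag{9}$$
which is multiplicative if $Z$ is a ring. In particular, the underlying ring spectrum of $\Phi^{C_c}HR$ is $HB_c$.

Put $X=\mathrm{THH}_{C_n}(HR)$. For $j\geq1$ and $c=\gcd(j,n)$, Proposition 3.2 gives
$$\Phi^{C_j}X\simeq\mathrm{THH}_{C_{n/c}}\bigl((HR)^{[j]}\bigr).$$
Here $(HR)^{[j]}$ is connective, with underlying ring spectrum $HB_c$. So $n$ is invertible on all geometric fixed points of $X$, and hence on $X$. The same is then true of $m_1$.

Apply (9) to the $C_{m_1}$-spectrum $X^{C_{m_0}}$. For $j\mid m_1$ we have $\Phi^{C_j}(X^{C_{m_0}})\simeq(\Phi^{C_j}X)^{C_{m_0}}$, since the orders are coprime. The Weyl actions are trivial, so
$$E_R(m)\cong\prod_{j\mid m_1}\pi_*^{C_{m_0}}\Phi^{C_j}X.$$
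Adjoin $1/n$ to the given subrings, and apply Lemma 7.1 to each factor. ∎

**Example 7.2.** Smoothness cannot be dropped from Theorems B and C. Let $n=2$ and $B=\mathbb Q[x]/(x^2)$, with $gx=-x$. For both $R=\underline{\mathbb Q}$ and $R=\underline B$, the ring $\pi_0\Phi^{C_j}\mathrm{THH}_{C_2}(HR)$ is $\mathbb Q$ for odd $j$ and zero for even $j$. By (9), $\mathbb W_{\underline{\mathbb Q}}\cong\mathbb W_{\underline B}$. So the image of $f^*E_{\underline{\mathbb Q}}$ in $E_{\underline B}$ is the image of $E_{\underline{\mathbb Q}}$, which at level one is concentrated in degree zero. On the other hand, the periodic bimodule resolution of $B$ gives
$$E^1_{\underline B}(1)=\mathrm{HH}_1(B;{}^gB)=\ker(2x:B\to B)\ne0.$$
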